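\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A local-global principle for integral local systems]{A local-global principle for integral local systems\\on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact oriented surface of genus at least two, with any positive number of boundary curves, we show that almost every tuple of integers passing the congruence obstructions is the tuple of boundary traces of an $\SL_2(\Z)$-local system. This gives a Hasse principle, for almost all parameters, on families of arbitrarily large dimension lying over log Calabi-Yau moduli spaces.
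\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

\subsection{Main results}
Fix $g\geq1$ and $n\geq1$. For $k\in\Z^n$, write $X_{g,n,k}$ for the variety of $\SL_2$-characters, with boundary traces $k$, of the surface having genus $g$ and $n$ boundary curves. Whang \cite{whang} proved that $X_{g,n,k}$ is log Calabi-Yau, with a view to the study of its integral points. We consider the first question in that study, namely whether such points exist. Say that $k$ is \emph{realized in genus $g$} over a ring $R$ if the equations
\begin{equation}\label{surface}
[A_1,B_1]\dotsm[A_g,B_g]\,C_1\dotsm C_n=\mathbf1,\qquad \tr C_i=k_i
\end{equation}
have a solution in $\SL_2(R)$. A solution over $\Z$ gives a point of $X_{g,n,k}(\Z)$.

There are obstructions at $2$ and $3$. Let $s(k)\in\{\pm1\}$ be the residue modulo $4$ of the product of $-k_i$ over the odd entries $k_i$. We call $k$ \emph{admissible} if the following hold.
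\begin{enumerate}
\item[(A1)] If exactly one entry is prime to $3$, then it is $\pm2$ modulo $9$.
\item[(A2)] If no entry is even, then $s(k)=1$.
\item[(A3)] If exactly one entry $k_i$ is even, then $s(k)k_i\equiv2$, $6$ or $14\pmod{16}$.
\item[(A4)] If the number of even entries is odd, then one of them is $2$ modulo $4$.
\end{enumerate}
These conditions are necessary for realization over $\Z_2$ and $\Z_3$ (Lemma \ref{necessary}). We prove that they are almost always sufficient for realization over $\Z$.

\begin{theorem}\label{main}
Let $g\geq2$ and $n\geq1$. As $K\to\infty$, all but $o(K^n)$ of the admissible $k\in[-K,K]^n$ are realized in genus $g$ over $\Z$.
\end{theorem}

Admissibility depends only on $k$ modulo $144$. It follows that, for $g\geq2$, the admissible $k$ are exactly those for which \eqref{surface} is soluble over every $\Z_p$. Counting residue classes, we obtain the following.

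\begin{corollary}
For $g\geq2$, the set of $k\in\Z^n$ realized in genus $g$ over $\Z$ has density
$$\delta_n=\Bigl(1-\frac{4n}{3^{n+1}}\Bigr)\Bigl(1-\frac{n+4}{2^{n+3}}-\frac{3^n-1}{2\cdot4^n}\Bigr).$$
In particular, the set of $k$ with $X_{g,n,k}(\Z)=\emptyset$ has upper density $O((3/4)^n)$.
\end{corollary}

The method also covers part of genus one. Call $k$ \emph{special} if it has exactly one even entry $k_i$, and $s(k)k_i\equiv2\pmod{16}$.

\begin{theorem}\label{main2}
Let $n$ be even. All but $o(K^n)$ of the admissible, nonspecial $k\in[-K,K]^n$ are realized in genus one over $\Z$.
\end{theorem}

\subsection{Outline of proofs}
On a log Calabi-Yau variety the usual heuristic predicts only a power of $\log K$ points of height $K^{O(1)}$, however large the dimension. So the many variables in \eqref{surface} do not bring it within reach of the circle method. We instead look for local systems that are unipotent up to sign along a system of curves cutting the surface into simple pieces. Unipotence makes each boundary trace a shifted value of a binary quadratic form. It also lets us solve the pieces independently, since all primitive transvections are conjugate in $\SL_2(\Z)$.

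In Section \ref{sect:2} we define these pieces, called links, and glue them into a necklace. The necklace uses one handle, whatever the value of $n$. In Section \ref{sect:3} we use a second handle to correct the parity of $n$ and one $2$-adic defect. We show that every admissible tuple can be arranged into locally soluble links, and deduce the theorems from a local-global principle for links (Proposition \ref{links}). That principle is proved in Section \ref{sect:4} by a second moment argument. Appendix \ref{sect:a} contains the count of points on quadrics which it requires.

\subsection{Example}
Take $(g,n)=(1,2)$. Suppose that an integral binary quadratic form $Q$ of discriminant $a^2-4$ primitively represents both $k_1-a$ and $k_2-a$. The construction of Section \ref{sect:2} then realizes $(k_1,k_2)$ on the two holed torus. For instance, $a=3$ and $Q=x^2-xy-y^2$ give $(3+Q(3,1),3+Q(4,1))=(8,14)$. A single form accounts for a set of pairs of density zero, and we use the forms with $a$ up to a small power of $K$.

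For $(g,n)=(2,1)$, Theorem \ref{main} says that almost every integer $k$ with
$$k\equiv0,2,3,6,7\pmod 9,\qquad k\equiv2,3,6,7,11,14,15\pmod{16}$$
is the trace of a product of two commutators in $\SL_2(\Z)$. Here $\delta_1=35/144$.

\subsection{Remarks}
The closest earlier result is due to Ghosh and Sarnak \cite{gs}. They proved that the cubic surfaces $X_{1,1,k}$ satisfy the integral Hasse principle for almost all $k$. We take from them the strategy of computing a variance over a family of binary forms by Kloosterman's method. Families of shifted binary forms also appear in the work of Bourgain and Fuchs \cite{bf} on Apollonian packings, following Sarnak. Failures of the Hasse principle in dimension two are studied in \cite{gs,lm,cwx,dao}, and for the matrix equation in \cite{gms}. Ogrodnik \cite{ogrodnik} conjectured that two commutators suffice for all traces in the commutator subgroup of $\Gamma(2)$.

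For general surfaces, Whang \cite{whang2} described the integral points up to the action of the mapping class group, and pointed to the work on cubic surfaces as a source of questions in higher dimension. Potential density of integral points is proved in \cite{cl}, and in higher rank in \cite{openai}. Those results allow an extension of the ring of integers. We know of no earlier local-global principle over $\Z$ for arbitrarily many boundary curves.

Our results fall short of a full Hasse principle in three ways. They say nothing about an individual $k$. They leave open genus zero and part of genus one. Finally, a point of $X_{g,n,k}(\Z)$ may come from a nonsplit quaternion algebra, so $X_{g,n,k}$ can have integral points for inadmissible $k$. We do not study those points.

\subsection{Conventions}
We write $[A,B]=ABA^{-1}B^{-1}$, $\langle u,w\rangle=\det(u,w)$ for vectors $u,w$, and
$$T=\sm1101,\qquad S=\sm0{-1}10.$$
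A vector in $R^2$ is \emph{primitive} if its entries generate the unit ideal. Densities in $\Z^n$ are taken along the boxes $[-K,K]^n$, and ``almost all'' means outside a set of density zero. We put $\ee(\theta)=e^{2\pi i\theta}$. The letter $\varepsilon$ denotes an arbitrarily small positive number, and we use freely the bound $O(N^\varepsilon)$ for the number of divisors of $N$. The number of distinct prime factors of $d$ is $\omega(d)$.

\section{Necklaces}\label{sect:2}

In this section we introduce links, state the local-global principle for them, and explain how they are glued.

\subsection{Links}
For a primitive vector $w\in R^2$, let $P_w\in\SL_2(R)$ be the transvection $u\mapsto u+\langle w,u\rangle w$. Thus $P_{(1,0)}=T$ and $hP_wh^{-1}=P_{hw}$. To $\alpha=(\alpha_{ij})\in\SL_2(R)$ we attach the form
$$Q_\alpha(w)=\langle w,\alpha w\rangle=\alpha_{21}x^2+(\alpha_{22}-\alpha_{11})xy-\alpha_{12}y^2,\qquad w=(x,y).$$
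We always write $a=\tr\alpha$. The discriminant of $Q_\alpha$ is $D=a^2-4$, and over $\Z$ the pair $(a,Q_\alpha)$ determines $\alpha$. We have
\begin{equation}\label{trace}
\tr(\alpha P_w^m)=a+mQ_\alpha(w).
\end{equation}

\begin{definition}
Let $m_1,m_2\in\{\pm1\}$. A \emph{link} over $R$ with \emph{exponents} $(m_1,m_2)$ is a triple $(\alpha,w_1,w_2)$ with $\alpha\in\SL_2(R)$ and $w_1,w_2$ primitive. Its \emph{beads} are the matrices $\alpha P_{w_1}^{m_1}$ and $\alpha P_{w_2}^{m_2}$, and its \emph{traces} are the traces of its beads. It is \emph{anchored at} $\beta$ if its second bead is $\beta$.
\end{definition}

We shall use the two commutators
$$\beta_{15}=\Bigl[S,\sm23{-1}{-1}\Bigr]=\sm255{13},\qquad
\beta_{75}=\Bigl[\sm1{-1}10,\sm53{-2}{-1}\Bigr]=\sm{26}{67}{19}{49}.$$
Their traces $15$ and $75$ are both $3$ modulo $12$, and differ modulo $8$. Their discriminants are $13\cdot17$ and $7\cdot11\cdot73$. By an \emph{anchor} we mean one of the matrices $\pm\beta_{15}^{\pm1}$, $\pm\beta_{75}^{\pm1}$.

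\begin{proposition}\label{links}
Fix the exponents $(m_1,m_2)$ and an anchor $\beta$.
\begin{enumerate}
\item[\textup{(1)}] For almost all $k_1\in\Z$, if a link anchored at $\beta$ with first trace $k_1$ exists over $\Z_2$ and over $\Z_3$, then one exists over $\Z$.
\item[\textup{(2)}] For almost all $(k_1,k_2)\in\Z^2$, if a link with these traces exists over $\Z_2$ and over $\Z_3$, then one exists over $\Z$.
\end{enumerate}
\end{proposition}

The proof occupies Section \ref{sect:4}.

\subsection{Gluing}
The group $\SL_2(\Z)$ acts on links, conjugating their beads.

\begin{lemma}\label{glue}
Let $m_1,\dots,m_l\in\{\pm1\}$ and $m_{l+1}=m_1$. For $1\leq r\leq l$, suppose given a link over $\Z$ with exponents $(m_r,m_{r+1})$ and beads $E_r,E_r'$. After conjugating the links separately, the product $E_1^{-1}E_1'\dotsm E_l^{-1}E_l'$ is a commutator in $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
If the $r$th link is $(\alpha_r,w_r,w_r')$, then $E_r^{-1}E_r'=P_{w_r}^{-m_r}P_{w_r'}^{m_{r+1}}$. As $\SL_2(\Z)$ is transitive on primitive vectors, we may arrange successively that $w_{r+1}=w_r'$ for $r<l$. The product then telescopes to $P_{w_1}^{-m_1}P_{w_l'}^{m_1}$. This equals $[P_{w_1}^{-m_1},h]$ for any $h\in\SL_2(\Z)$ with $hw_1=w_l'$.
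\end{proof}

\section{Local-global principle}\label{sect:3}

Here we carry out the analysis at $2$ and $3$, and deduce the main theorems from Proposition \ref{links}. We shall use the following standard fact. If $x^2-kx+1$ is irreducible modulo $p$, then the elements of trace $k$ form a single conjugacy class in $\SL_2(\Z_p)$. Indeed, each makes $\Z_p^2$ a free module of rank one over the unramified quadratic extension, whose norm is surjective on units. This applies to odd $k$ when $p=2$, and to $k\equiv0\pmod3$ when $p=3$.

\subsection{Obstructions}

\begin{lemma}\label{necessary}
If $k$ is realized in some genus over $\Z_2$ and over $\Z_3$, then $k$ is admissible.
\end{lemma}

\begin{proof}
The abelianization $\SL_2(\Z)\to\Z/12$, with $T\mapsto1$ and $S\mapsto-3$, induces characters $\chi_2:\SL_2(\Z/4)\to\Z/4$ and $\chi_3:\SL_2(\Z/3)\to\Z/3$. A solution of \eqref{surface} over $\Z_p$ has $\sum_i\chi_p(C_i)=0$. When the fact above applies, $C_i$ is conjugate to $T^{k_i}S$, and so $\chi_p(C_i)=k_i-3$.

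If $k_i$ is the only entry prime to $3$, then $\chi_3(C_i)=0$. The kernel of $\chi_3$ is the quaternion group, whose noncentral elements have trace zero. Hence $C_i\equiv\pm\mathbf1\pmod3$, and $k_i\equiv\pm2\pmod9$. This is (A1).

The sum of $\chi_2(C_i)$ over the odd entries is $0$ if $s(k)=1$, and $2$ otherwise. This gives (A2). A matrix $C$ of even trace has $\chi_2(C)$ even exactly when $C\equiv\mathbf1\pmod2$. In that case $C=\epsilon\sm{1+4u}{2x}{2y}{1+4u'}$ with $\epsilon=\pm1$, and
$$\tr C\equiv\epsilon(2+4xy)\pmod{16},\qquad \chi_2(C)=2(x+y)+1-\epsilon.$$
In particular $\tr C\equiv2\pmod4$, which gives (A4). If moreover $\chi_2(C)=0$, then $\tr C\equiv2$, $6$ or $14\pmod{16}$. Applying this to $s(k)C_i$ gives (A3).
\end{proof}

\subsection{Links over $\Z_2$ and $\Z_3$}
For an integer $k$ not divisible by $4$, let $k^*\in\{\pm1\}$ be the residue modulo $4$ of whichever of $k$, $k/2$ is an odd integer.

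\begin{lemma}\label{local}
Let $\kappa=m_1m_2$ and $k,k'\in\Z$. A link with exponents $(m_1,m_2)$ and traces $(k,k')$ exists over $\Z_3$ if
\begin{enumerate}
\item[\textup{(1)}] $\kappa=(-1)^r$, where $r$ is the number of the entries $k,k'$ prime to $3$, or
\item[\textup{(2)}] both entries are prime to $3$, or one of them is $\pm2$ modulo $9$.
\end{enumerate}
It exists over $\Z_2$ if
\begin{enumerate}
\item[\textup{(3)}] both entries are even, or
\item[\textup{(4)}] neither entry is divisible by $4$ and $\kappa k^*k'^*=1$, or
\item[\textup{(5)}] $k\equiv\pm2\pmod{16}$, and $k'$ lies in a certain one of the two odd classes modulo $8$ with $\kappa k^*k'^*=-1$. This class depends only on $k$, $m_1$ and $m_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{trace}. The roles of the two beads may be exchanged.

Let $p=3$. If both entries are units, take $\alpha=S$, for which $Q_\alpha=x^2+y^2$ represents every unit. Otherwise, take $\alpha=\pm T^{-m_1}$ and $w_i=(0,y_i)$ with units $y_i$. The traces are $\pm(2+y_1^2)$ and $\pm(2+\kappa y_2^2)$, and the squares of units fill $1+3\Z_3$. This proves (1) and the first part of (2).

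Let $p=2$. For (3), take $\alpha=TS$, which has trace $1$ and whose form $x^2-xy+y^2$ represents every unit. For (4), take $\alpha=\pm S$, and note that $x^2+y^2$ primitively represents all of $1+4\Z_2$ and $2+8\Z_2$.

For the remaining cases let $(p,N)=(3,3)$ or $(2,4)$, and suppose that $\epsilon k\equiv2\pmod{N^2}$ with $\epsilon=\pm1$. The matrix $C=\epsilon\sm{\epsilon k-1}{N}{(\epsilon k-2)/N}{1}$ has determinant $1$ and trace $k$, and $C\equiv\epsilon\mathbf1\pmod N$. Take $\alpha=CT^{-m_1}$, $w_1=(1,0)$ and $w_2=(0,y)$. The first bead is $C$. The second trace is $a+uy^2$, where $a\equiv2\epsilon$ and $u\equiv\epsilon\kappa$ modulo $N$. As $y$ runs over the units, this fills a class modulo $3$, respectively modulo $8$, which is congruent to $\epsilon(2+\kappa)$ modulo $N$. For $p=2$ this is (5). For $p=3$ and $\kappa=1$ it is the one case of (2) not already covered.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}
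Let $k\in\Z^n$ be admissible. We append to $k$ one \emph{auxiliary} entry $b$ if $n$ is odd, two auxiliary entries $b,b$ if $n$ is even and $k$ is special, and none otherwise. Here $b\in\{15,75\}$ is chosen below. Since $b\equiv3\pmod{12}$, the extended tuple is admissible and has the same value of $s$. Let $2l$ be its length.

\emph{Pairing.} If the number of even entries is odd, use (A4) to select an entry $k_\circ\equiv2\pmod4$. Put the odd entries, and $k_\circ$ if it is defined, in a first group. Put the other entries in a second group. Both groups have even size. We split each into pairs so that:
\begin{enumerate}
\item[(i)] if $k$ is special, then $k_\circ$ is paired with an auxiliary entry;
\item[(ii)] if at least three entries are prime to $3$, then two of them form a pair.
\end{enumerate}
This is possible. Among any three entries two lie in the same group, and if $k$ is special there is only one group, so we may choose these two different from $k_\circ$. No pair contains two auxiliary entries. Write the pairs as $(c_r,c_r')$ for $1\leq r\leq l$, with any auxiliary entry in second place.

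\emph{Exponents.} Choose $\kappa_r$ for the $r$th pair by Lemma \ref{local}(1). If $\prod\kappa_r=-1$, then the number of entries prime to $3$ is odd. By (ii) or (A1), some pair then satisfies Lemma \ref{local}(2), and we change the sign of its $\kappa_r$. Now $\prod\kappa_r=1$, so there are signs $m_1,\dots,m_l,m_{l+1}=m_1$ with $m_rm_{r+1}=\kappa_r$. For either sign $\epsilon$, there is a link over $\Z_3$ with exponents $(m_r,m_{r+1})$ and traces $(c_r,\epsilon c_r')$.

\emph{Signs.} We choose $\epsilon_r\in\{\pm1\}$ with $\prod\epsilon_r=1$ such that links with these exponents and traces $(c_r,\epsilon_rc_r')$ exist over $\Z_2$. For a pair in the first group, take $\epsilon_r=\kappa_rc_r^*c_r'^*$ and apply Lemma \ref{local}(4). For a pair in the second group either sign works, by Lemma \ref{local}(3). So we are done if the second group is nonempty.

If there is no even entry, then $\prod\epsilon_r=s(k)=1$ by (A2). If there is exactly one, then $\prod\epsilon_r=-s(k)k_\circ^*$, which by (A3) is $1$ unless $k$ is special. If $k$ is special, we change the sign attached to the pair $(k_\circ,b)$. Lemma \ref{local}(5) then applies for one of the two values of $b$, and we choose that value. In all other cases we take $b=15$.

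\emph{Conclusion.} By the conjugacy fact above, the local links for the first auxiliary entry may be taken to be anchored at $\epsilon_r\beta_b$. Those for the second, if present, may be anchored at $\epsilon_r\beta_b^{-1}$. For given $n$ there are finitely many possibilities for the pairing, the exponents, the signs and $b$. Proposition \ref{links} therefore shows that, for almost all admissible $k$, all the required links exist over $\Z$.

By Lemma \ref{glue}, the product of the $2l$ matrices $E_r^{-1}$ and $\epsilon_rE_r'$ is then a commutator. Their traces are the entries of the extended tuple. The factors of a product can be reordered at the cost of conjugating them. Hence there are $C_1,\dots,C_n$ with traces $k_1,\dots,k_n$ such that $UC_1\dotsm C_n$ is a commutator, where $U$ is the product of the auxiliary factors. If there are no auxiliary entries, this proves Theorem \ref{main2}. Otherwise $U$ is a conjugate of $\beta_b$, or a product of conjugates of $\beta_b$ and $\beta_b^{-1}$. In both cases $U$ is a commutator. Thus $k$ is realized in genus two, and hence in every larger genus. \qed

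\section{Analysis of second moments}\label{sect:4}

We prove the two parts of Proposition \ref{links} together. Let $j\in\{1,2\}$ be the number of the part, which is also the number of varying traces. Put
$$q_{\alpha,i}(w)=a+m_iQ_\alpha(w).$$
Given $k\in\Z^j$, we must solve $q_{\alpha,i}(w_i)=k_i$ for $1\leq i\leq j$ with $w_i$ primitive. For $j=2$ the matrix $\alpha$ is arbitrary. For $j=1$ it must have the form
$$\alpha=\beta P_v^{-m_2},\qquad\text{so that}\quad a=\tr\beta-m_2Q_\beta(v),$$
with $v$ primitive. We call $\alpha$, respectively $v$, the \emph{parameter}.

\subsection{Small primes}
Let $f\geq1$ and $z\geq100$, and put $W=6^f\prod_{5\leq p\leq z}p$. Call a class $k^0+W\Z^j$ \emph{regular} if there are a class of parameters modulo $W$, and classes $w_i^0+N_i\Z^2$ with $N_i\mid W$, having the following properties for each prime $p\mid W$ and each $i\leq j$.
\begin{itemize}
\item We have $p\mid N_i$, and $w_i^0$ is nonzero modulo $p$.
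\item For each parameter in the class, $y\mapsto q_{\alpha,i}(w_i^0+N_iy)$ carries the Haar probability measure on $\Z_p^2$ to the uniform one on $k_i^0+W\Z_p$.
\end{itemize}

\begin{lemma}\label{regular}
Given $\eta>0$, there is $f$ such that, for every $z$, the $k\in\Z^j$ which are soluble over $\Z_2$ and $\Z_3$ but do not lie in a regular class have upper density at most $\eta$.
\end{lemma}

\begin{proof}
Suppose that $q_{\alpha,i}(w)\equiv k_i\pmod{p^e}$, and that the gradient of $Q_\alpha$ at $w$ has valuation $\nu<e/2$. Then
$$q_{\alpha,i}(w+p^{e-\nu}y)=q_{\alpha,i}(w)+p^e\bigl(L(y)+p^{e-2\nu}m_iQ_\alpha(y)\bigr)$$
with $L$ linear and nonzero modulo $p$. By Hensel's lemma this is uniformly distributed on $k_i+p^e\Z_p$. The hypotheses depend only on $\alpha$ modulo $p^e$. By the Chinese remainder theorem, it suffices to find such solutions for each $p^e\,\|\,W$.

Let $p\geq5$, so that $e=1$. It is enough to find a parameter for which $a$ differs modulo $p$ from $\pm2$ and from each $k_i$. Indeed, $Q_\alpha$ is then nondegenerate and represents every nonzero residue, with nonzero gradient. For $j=2$ at most four values of $a$ are excluded, so this is possible. Let $j=1$. If $Q_\beta$ is nondegenerate modulo $p$, then $a$ takes at least $p-1\geq4$ values, of which at most three are excluded. Otherwise $p\geq7$, the form $Q_\beta$ has rank one, and $\tr\beta\equiv\pm2$. Then $a$ takes $(p-1)/2\geq3$ values other than $\tr\beta$, of which at most two are excluded.

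For $p\in\{2,3\}$ we use the given solution over $\Z_p$. If the gradient at the primitive vector $w_i$ is divisible by $p^\nu$, then so are $D$ and $2Q_\alpha(w_i)$. Hence $p^{\nu-1}$ divides $k_i^2-4$. Thus $\nu$ is bounded for $k$ outside a set of density at most $\eta$, and we take $f$ larger than twice this bound.
\end{proof}

Fix a regular class and its data. For $i\leq j$, fix a nonzero function $\phi_i$ which is the square of a smooth real function with compact support in $(0,\infty)$ or in $(-\infty,0)$. Let $\E$ be the average over $k\in k^0+W\Z^j$ with weight $\prod_i\phi_i(k_i/K)$. Under $\E$ the coordinates $k_i$ are independent.

In the rest of this section $o(1)$ refers to $K\to\infty$ with everything else fixed. Constants in $\ll$ and $\asymp$ may depend on $W$ and the $\phi_i$. Constants in $O(\cdot)$, and those called $C$ or $C_0$, do not. We assume that $z$ is large.

\subsection{Families of forms}
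Put $A=K^\delta$, where $\delta>0$ is a small absolute constant fixed in Lemma \ref{distinct}. Let $\Acal_0$ be the set of integral $\alpha$ whose parameter lies in the given class modulo $W$, with $A\leq|a|\leq A^{11/10}$, and subject to the following condition.
\begin{itemize}
\item For $j=2$: $a>0$, and $\alpha/a$ lies in a small fixed ball about $\sm1000$.
\item For $j=1$: $v$ lies in a narrow fixed closed sector on which $Q_\beta\neq0$.
\end{itemize}
In both cases $a$ has constant sign, and $Q_\alpha/a$ is close to a fixed real form of discriminant $1$. We may therefore fix narrow sectors $\Gamma_i\subset\R^2$ such that, for all $\alpha\in\Acal_0$, the value $m_iQ_\alpha(w)$ on $\Gamma_i$ has the sign of the support of $\phi_i$, and $|Q_\alpha(w)|/(|a||w|^2)$ lies between two positive absolute constants. For $j=2$ we also require that the closures of $\Gamma_1$ and $\Gamma_2$ contain no parallel nonzero vectors.

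Proportions of $\Acal_0$ and its subsets are taken with the weight $|a|^{-j}$. Let $B_\alpha$ be the Hessian matrix of $Q_\alpha$.

\begin{lemma}\label{family}
For large $K$ there is $\Acal\subset\Acal_0$ with $\sum_{\alpha\in\Acal}|a|^{-j}\gg\log K$ and the following properties.
\begin{enumerate}
\item[\textup{(1)}] For $d\leq A^{6/5}$ prime to $W$, the proportion of $\alpha\in\Acal$ with $a$ in any given class modulo $d$ is at most $C_0d^{-2/3}$.
\item[\textup{(2)}] For $\alpha\in\Acal$ and $p\nmid W$, we have $p^2\nmid D$. The content of $Q_\alpha$ divides $W$.
\item[\textup{(3)}] If $j=1$, each value of $a$ is taken $\ll(\log K)^{9/10}$ times on $\Acal$.
\item[\textup{(4)}] If $j=1$ and $\alpha\in\Acal$, there are no primitive $u,u'\in\Z^2$ with $u^tB_\alpha u'=0$ and $|u||u'|\leq A^{1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the lower bound and (1) for $\Acal_0$, working in a dyadic range $X\leq|a|<2X$.

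Let $j=2$. We use the following lattice point theorem \cite{ns,gn}. There are $c,\theta>0$ such that, uniformly in $N$, each coset of the principal congruence subgroup of level $N$ in $\SL_2(\Z)$ contains $cX^2/|\SL_2(\Z/N)|+O(X^{2-\theta})$ matrices of Euclidean norm at most $X$. For a fixed coset, the directions of these matrices equidistribute for the $\SO_2\times\SO_2$-invariant measure on matrices of rank one and norm one.

Thus our dyadic range contains at least $c'X^2/|\SL_2(\Z/W)|$ elements, with $c'>0$ absolute. A given trace occurs in $\SL_2(\Z/d)$ with frequency $O(d^{-1+\varepsilon})$, and bounding by the count in a ball gives (1) for $d\leq X^{\theta/4}$. Each value of $a$ occurs $\ll X^{1+\varepsilon}$ times, by the divisor bound applied to $\alpha_{12}\alpha_{21}=\alpha_{11}(a-\alpha_{11})-1$. So for larger $d$ the proportion is
$$\ll X^\varepsilon(d^{-1}+X^{-1})\ll X^\varepsilon d^{-5/6},$$
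which is less than $d^{-2/3}$ for large $K$.

Let $j=1$. The dyadic range contains at least $c'X/W^2$ primitive vectors $v$, all of length $O(X^{1/2})$. A given value of $Q_\beta$ occurs on $(\Z/d)^2$ with frequency $O(d^{-1+\varepsilon})$, which gives (1) for $d\leq X^{1/4}$. The number of $v$ in the sector with a given value of $Q_\beta(v)$ is bounded by a constant times the number of divisors of that value. So larger $d$ are handled as before.

We now remove the elements violating (2)--(4). It suffices to show that less than half the weight is lost, for then (1) persists with $C_0$ doubled.

If $p\nmid W$ and $p^2\mid D$, then $p^2$ divides $a-2$ or $a+2$. By (1), this happens for a proportion $O(z^{-1/3})$. For the remaining $\alpha$, the assertion on the content follows from regularity.

For (3), let $\chi$ be the quadratic character attached to $Q_\beta$. For primes $p\leq A^{1/10}$ not dividing $W$, the events $p\mid Q_\beta(v)$ have frequencies $(1+\chi(p))/(p+1)$ and are pairwise independent, up to errors which are negligible in the sum over pairs of primes. Larger primes, higher prime powers and primes dividing $W$ contribute $\ll1$ prime factors on average. Tur\'an's variance argument shows that $Q_\beta(v)$ has at most $\frac65\log\log K$ prime factors with multiplicity, outside a proportion $o(1)$. Since $\frac65\log2<\frac9{10}$, this gives (3).

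For (4), note that $u^tB_\alpha u'=\langle u,\alpha u'\rangle+\langle u',\alpha u\rangle$ is a polynomial in $v$ with quadratic part
$$-m_2\bigl(\langle u,\beta v\rangle\langle v,u'\rangle+\langle u',\beta v\rangle\langle v,u\rangle\bigr).$$
This is nonzero if $u$ and $u'$ are parallel. If they are not, its vanishing would make $u$ an eigenvector of $\beta$ by unique factorization, whereas $\beta$ has no rational eigenvector. Hence each pair $(u,u')$ excludes a proportion $\ll A^{-1/2}$. There are $\ll A^{1/5+\varepsilon}$ pairs.
\end{proof}

\subsection{First moment}
Fix nonzero smooth functions $\psi_i:\R^2\setminus\{0\}\to[0,1]$, homogeneous of degree zero and supported in $\Gamma_i$. Define
$$r_{\alpha,i}(k_i)=\sum_{\substack{w\in w_i^0+N_i\Z^2\\ q_{\alpha,i}(w)=k_i}}\psi_i(w),\qquad
R(k)=\sum_{\alpha\in\Acal}\prod_{i=1}^jr_{\alpha,i}(k_i).$$
On the support of $\E$, the vectors counted have length $\asymp Y_a$, where $Y_a=(K/|a|)^{1/2}$. In polar coordinates one sees that $q_{\alpha,i}$ carries $\psi_i(w)\,dw$ to $\lambda_{\alpha,i}$ times Lebesgue measure on a half line, where
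$$\lambda_{\alpha,i}=\int_{|w|=1}\frac{\psi_i(w)}{2|Q_\alpha(w)|}.$$
Note that $|a|\lambda_{\alpha,i}$ lies between two positive absolute constants. Put
$$\mu_{\alpha,i}=WN_i^{-2}\lambda_{\alpha,i},\qquad M=\sum_{\alpha\in\Acal}\prod_{i=1}^j\mu_{\alpha,i}\gg\log K.$$
Let $G=(\log K)^{1/2}$. Let $R^\flat\leq R$ be the part of the sum in which every $w_i$ is primitive and, if $j=2$,
\begin{equation}\label{gcd}
\gcd\bigl(Q_\alpha(w_1),\langle w_1,w_2\rangle\bigr)\leq G.
\end{equation}
If $R^\flat(k)>0$, then the required link exists over $\Z$.

\begin{lemma}\label{first}
We have $\E R=(1+o(1))M$ and $\E R^\flat\geq(1-O(1/z)-o(1))M$.
\end{lemma}

\begin{proof}
The sum defining $\E r_{\alpha,i}$ is a Riemann sum for a function of $w/Y_a$ lying in a bounded family of smooth functions. Hence $\E r_{\alpha,i}=(1+o(1))\mu_{\alpha,i}$, uniformly in $\alpha$. No $w$ in this sum is divisible by a prime factor of $W$. The share of those divisible by $p\nmid W$ is $p^{-2}+o(1)$ for fixed $p$, and is $\ll p^{-2}$ for all $p$. So the imprimitive vectors have share at most $1/z+o(1)$.

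It remains to show that, for fixed $\alpha$, only $o(Y_a^4)$ primitive pairs violate \eqref{gcd}. Let $e>G$ be the greatest common divisor. Given $w_1$ and $e$, the vector $w_2$ lies in a lattice of index $e$, so it has $\ll Y_a^2/e+Y_a$ possible values. As $e$ divides $Q_\alpha(w_1)$, the terms with $e>Y_a^{1/2}$ contribute $\ll K^\varepsilon Y_a^{7/2}$. A form of bounded content has $\ll e^{1/2+\varepsilon}$ zeros on the projective line over $\Z/e$. So for $e\leq Y_a^{1/2}$ there are $\ll e^{-1/2+\varepsilon}Y_a^2$ choices of $w_1$. These terms contribute $\ll Y_a^4\sum_{e>G}e^{-3/2+\varepsilon}=o(Y_a^4)$.
\end{proof}

\subsection{Distinct traces}
Let $R_a$ and $R_a^\flat$ be the parts of $R$ and $R^\flat$ coming from matrices of trace $a$.

\begin{lemma}\label{distinct}
If $\delta$ is small enough, then
$$\sum_{a\neq a'}\E(R_aR_{a'})\leq(1+O(z^{-1/10})+o(1))M^2.$$
\end{lemma}

\begin{proof}
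Let $\alpha,\alpha'\in\Acal$ have traces $a\neq a'$ and discriminants $D,D'$. We apply Lemma \ref{quadric} to the equation
$$q_{\alpha,i}(w_i^0+N_iy)-q_{\alpha',i}(w_i^0+N_iy')=0,$$
with $Y=K^{1/2}$ and $H\ll A^2$. The weight on each of the two vectors is $\psi_i$ times the smooth square root of $\phi_i$, evaluated at the value of the corresponding polynomial divided by $K$. The singular integral is $N_i^{-4}\lambda_{\alpha,i}\lambda_{\alpha',i}K\int\phi_i$. By regularity, the local densities at the primes dividing $W$ have product $W$. For small $\delta$ we therefore obtain, uniformly,
\begin{equation}\label{corr}
\E(r_{\alpha,i}r_{\alpha',i})=\mu_{\alpha,i}\mu_{\alpha',i}\Bigl(\prod_{p\nmid W}\sigma_p+o(1)\Bigr).
\end{equation}
Here
$$\sigma_p=1+\sum_{l\geq1}\ \sum_{b\in(\Z/p^l)^\times}\gamma_\alpha(b/p^l)\overline{\gamma_{\alpha'}(b/p^l)},$$
and $\gamma_\alpha(b/p^l)$ is the mean of $\ee(bq_{\alpha,i}(w)/p^l)$ over $w\in(\Z/p^l)^2$.

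Diagonalize the forms over $\Z_p$. If $p\nmid D$, then $\gamma_\alpha(b/p^l)=\pm p^{-l}\ee(ab/p^l)$, with a sign independent of $b$. If $p\mid D$, then $|\gamma_\alpha(b/p^l)|=p^{1/2-l}$ by Lemma \ref{family}(2). It follows that $\sigma_p\leq3$ always, and that $\sigma_p=1+O(p^{-1/2})$ unless $p$ divides both $D$ and $D'$. If $p\nmid DD'(a-a')$, the inner sums are Ramanujan sums and $\sigma_p=1+O(p^{-2})$. Thus
\begin{equation}\label{series}
\prod_{p\nmid W}\sigma_p\leq(1+C/z)\prod_{\substack{p\mid DD'(a-a')\\p\nmid W}}(1+Cp^{-1/2})\prod_{\substack{p\mid\gcd(D,D')\\p\nmid W}}3.
\end{equation}

Now choose $\alpha$ and $\alpha'$ independently, with probabilities $M^{-1}\prod_i\mu_{\alpha,i}$. Lemma \ref{family}(1) holds for this distribution, after changing $C_0$. By \eqref{corr}, it suffices to bound the expectation of the $j$th power of the right side of \eqref{series} on the event $a\neq a'$.

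We split the first product according to which of the five numbers $a\pm2$, $a'\pm2$, $a-a'$ the prime divides. We split the second according to the four numbers $\gcd(a\pm2,a'\pm2)$. By H\"older's inequality, it is enough to bound the expectation of the $9j$th power of each of the nine factors. These powers are at most
$$\sum_{d\mid N}C^{\omega(d)}d^{-1/2}\qquad\text{and}\qquad\sum_{d\mid N}C^{\omega(d)}$$
respectively, where $N$ is the number in question and $d$ is squarefree and prime to $W$. The probability that $d\mid N$ is at most $C_0d^{-2/3}$ in the first case, and at most $C_0^2d^{-4/3}$ in the second. Every $d>1$ that occurs exceeds $z$. So each expectation is at most
$$1+O\Bigl(\sum_{d>z}C^{\omega(d)}d^{-7/6}\Bigr)=1+O(z^{-1/10}).\qedhere$$
\end{proof}

\subsection{Equal traces}

\begin{lemma}\label{equal}
We have $\sum_a\E\bigl((R_a^\flat)^2\bigr)=o(M^2)$.
\end{lemma}

\begin{proof}
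Suppose first that $j=2$, and fix $a$. To a triple $(\alpha,w_1,w_2)$ counted by $R_a^\flat$ we attach the numbers
$$n_i=Q_\alpha(w_i),\qquad t=w_1^tB_\alpha w_2,\qquad\Delta=\langle w_1,w_2\rangle.$$
They satisfy $t^2-D\Delta^2=4n_1n_2$, with $|n_i|\asymp K$ and $|\Delta|\asymp K/|a|$.

We claim that $\ll G$ triples share given values of $(n_1,n_2,t,\Delta)$. After conjugation we have $w_1=(1,0)$ and $w_2=(x,\Delta)$ with $0\leq x<|\Delta|$. Then $2n_1x\equiv t\pmod\Delta$, which by \eqref{gcd} leaves at most $2G$ values of $x$. Each of these determines $Q_\alpha$, and hence $\alpha$. So the triples lie in at most $2G$ conjugacy classes. A matrix carrying one counted pair $(w_1,w_2)$ to another is bounded, because $|w_i|\asymp Y_a$ and $|\Delta|\asymp Y_a^2$. This proves the claim.

Two triples giving the same $k$ have the same $n_1$ and $n_2$, so their invariants satisfy $t^2-t'^2=D(\Delta^2-\Delta'^2)$. If $\Delta'=\pm\Delta$ then $t'=\pm t$, and by the claim such terms contribute $\ll G\,\E R_a$. Otherwise, choose $\Delta$ and $\Delta'$ in $\ll K^2/a^2$ ways. The divisor bound leaves $\ll K^\varepsilon$ choices of $(t,t')$, and then of $(n_1,n_2)$. Since $\E$ gives each $k$ a weight $\ll K^{-2}$, these terms contribute $\ll K^\varepsilon a^{-2}$. The sum over $a$ is thus $\ll GM+K^\varepsilon/A=o(M^2)$.

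Now suppose that $j=1$. It is enough to prove that
\begin{equation}\label{single}
\E(r_{\alpha,1}^2)\ll1/|a|\qquad\text{for all }\alpha\in\Acal.
\end{equation}
Indeed, the Cauchy-Schwarz inequality and Lemma \ref{family}(3) then bound our sum by a constant times $(\log K)^{9/10}M$, which is $o(M^2)$.

To prove \eqref{single}, we show that $\ll Y_a^2$ pairs $w,w'\in\Gamma_1$ of length $\ll Y_a$ have $Q_\alpha(w)=Q_\alpha(w')$. We may assume that $w\neq w'$. Then $w-w'$ and $w+w'$ are nonzero multiples of primitive vectors $u$ and $u'$ with $u^tB_\alpha u'=0$. Each such pair $(u,u')$ accounts for $\ll Y_a^2/(|u||u'|)$ pairs $(w,w')$, and $u$ determines $u'$ up to sign.

Let $e$ be the greatest common divisor of the entries of $B_\alpha u$. The matrix $B_\alpha$ has entries $O(|a|)$ and determinant $-D$. Hence $e\mid D$ and $|u'|\asymp|a||u|/e$. As the content of $B_\alpha$ is bounded, $u$ lies in a lattice of index $\gg e$ depending only on $\alpha$ and $e$. This lattice has $\ll1+U^2/e$ primitive vectors of length between $U$ and $2U$. Summing over $e\mid D$ and dyadic $U\ll Y_a$, and using Lemma \ref{family}(4), we find
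$$\sum_{u,u'}\frac1{|u||u'|}\ll\sum_{e,U}\Bigl(A^{-1/10}+\frac{U^2}e\cdot\frac e{|a|U^2}\Bigr)\ll K^\varepsilon A^{-1/10}\ll1.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{links}}
By the Cauchy-Schwarz inequality and Lemmas \ref{first}, \ref{distinct} and \ref{equal},
$$\E(1_{R^\flat>0})\geq\frac{(\E R^\flat)^2}{\E((R^\flat)^2)}\geq1-O(z^{-1/10})-o(1).$$
Let $\eta>0$, and take $f$ from Lemma \ref{regular}. Choose $\phi_i$ of integral at most $2$, majorizing the indicator function of $[\eta,1]$ or of $[-1,-\eta]$. Sum over these choices of sign and over the regular classes modulo $W$. We find that the $k\in\Z^j$ which are soluble over $\Z_2$ and $\Z_3$, but not over $\Z$, have upper density $O(\eta+z^{-1/10})$. Letting $z\to\infty$ and $\eta\to0$ completes the proof. \qed

\appendix
\section{Points on quaternary quadrics}\label{sect:a}

We need Kloosterman's asymptotic formula \cite{kloosterman} with polynomial dependence on the coefficients. The argument is the classical one (see \cite[Chapter 20]{ik}), and we include it to exhibit this dependence. Below, $C$ is an absolute constant which may change from line to line.

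\begin{lemma}\label{quadric}
Let $F(y)=F_0(x_0+Ny)+h$, where $F_0$ is a nonsingular integral quadratic form in four variables, $x_0\in\Z^4$, and $N,h$ are nonzero integers. Let $H\geq2$ bound $|x_0|$, $|N|$, $|h|$ and the coefficients of $F_0$. Let $\Phi$ be smooth and supported in $[-1,1]^4$, with derivatives of order $l$ bounded by $c_lH^l$. Then for $Y\geq1$,
$$\sum_{y\in\Z^4,\ F(y)=0}\Phi(y/Y)-\sigma_\infty\prod_p\sigma_p\ll H^CY^{7/4},$$
with a constant depending only on the $c_l$. Here $\sigma_\infty$ and $\sigma_p$ are the densities at $0$ of the images under $F$ of $\Phi(y/Y)\,dy$ and of the Haar measure on $\Z_p^4$.
\end{lemma}

\begin{proof}
We may take $Y$ to be an integer. We integrate $\sum_y\Phi(y/Y)\ee(\theta F(y))$ over $\R/\Z$, using the Farey dissection of order $Y$. On the arc about $b/q$, write $\theta=b/q+t$. This arc contains $|t|\leq1/(2qY)$ and lies in $|t|\leq1/(qY)$. For fixed $q$ and $t$, the $b$ whose arc contains $t$ are those whose inverse $\bar b$ lies in a certain interval modulo $q$. By Poisson summation the integrand is $q^{-4}\sum_{c\in\Z^4}S_q(b,c)J(t,c/q)$, where
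$$S_q(b,c)=\sum_{y\bmod q}\ee\Bigl(\frac{bF(y)+c\cdot y}q\Bigr),\qquad J(t,\xi)=\int\Phi(y/Y)\,\ee(tF(y)-\xi\cdot y)\,dy.$$

Write $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ prime to $2Nh$ and to the discriminant of $F_0$. The Gauss sum modulo $q_1$ is $\ll H^Cq_1^2$. Modulo $q_2$ we complete the square. Since the number of variables is even, the result has absolute value $q_2^2$ and depends on $b$ only through a factor $\ee((h'b+h''\bar b)/q_2)$, with $h'$ prime to $q_2$. Completing the sum over the interval, and using the bound $\ll q_2^{1/2+\varepsilon}$ for Kloosterman sums, we get
\begin{equation}\label{kl}
\sum_{\bar b\in I}S_q(b,c)\ll H^Cq^{5/2+\varepsilon}q_1^{1/2}
\end{equation}
for every interval $I$ modulo $q$. Note that $\sum q_1^{-1/2}\ll H^C$, where the sum runs over all possible $q_1$.

The Fourier transform of $\ee(tF)$ has absolute value $\ll|t|^{-2}$, and that of $\Phi$ has $L^1$ norm $\ll H^C$. Hence $J(t,\xi)\ll H^C\min(Y^4,|t|^{-2})$. By repeated integration by parts, we may discard the terms with $|c|/q>H^CY^\varepsilon(|t|Y+1/Y)$. This leaves $\ll H^CY^{4\varepsilon}$ values of $c$. For a remaining $c\neq0$, either $q\gg H^{-C}Y^{1-\varepsilon}$ or $|t|\gg H^{-C}q^{-1}Y^{-1-\varepsilon}$. In both cases the integral of $|J|$ over the relevant $t$ is $\ll H^CqY^{1+\varepsilon}$. The same bound holds for $c=0$ and $|t|>1/(2qY)$.

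By \eqref{kl}, we may therefore drop all $c\neq0$ and extend the integral over $t$ to $\R$, with a total error
$$\ll H^CY^{1+\varepsilon}\sum_{q\leq Y}q_2^{-1/2}\ll H^CY^{3/2+\varepsilon}.$$
By Fourier inversion, what remains is $\sigma_\infty\sum_{q\leq Y}q^{-4}\sum_bS_q(b,0)$, and $\sigma_\infty\ll H^CY^2$. By \eqref{kl} the series converges absolutely, with tail $\ll H^CY^{-1/2+\varepsilon}$. Its sum is $\prod_p\sigma_p$.
\end{proof}

\end{document}
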